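\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,tikz,hyperref}
\let\epsilon=\varepsilon
\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}\newcommand{\Mw}{\mathcal M_\omega}
\newcommand{\J}{\mathcal J}\newcommand{\T}{\mathcal T}\newcommand{\N}{\mathcal N}
\newcommand{\Hf}{\mathcal H_{\mathrm{ferro}}}\newcommand{\If}{\mathcal I_{\mathrm{ferro}}}
\newcommand{\PP}{\mathcal P}\newcommand{\PN}{\mathcal{PN}}\newcommand{\SD}{\mathcal{SD}}
\newcommand{\SDP}{\mathcal{SDP}}\newcommand{\LSM}{\mathcal{LSM}}\newcommand{\LY}{\mathcal{LY}}
\newcommand{\AFF}{\mathcal{AFF}}\newcommand{\EQ}{\mathrm{EQ}}\newcommand{\NEQ}{\mathrm{NEQ}}
\newcommand{\IMP}{\mathrm{IMP}}\newcommand{\fh}{\widehat f}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bd}{\mathbf d}
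\newcommand{\bz}{\mathbf 0}
\newcommand{\fc}[1]{\langle#1\rangle}\newcommand{\oc}[1]{\langle#1\rangle_\omega}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\cone}{cone}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Separations, Maximality and Undecidability\\ for Functional Clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov, Goldberg, Jerrum, Richerby and \v{Z}ivn\'y described a lattice of ten clones of non-negative pseudo-Boolean functions and left open whether two of its inclusions are strict. We prove that both are, and we determine which of the twelve edges of the lattice can be subdivided. We then show that the clone of all functions has exactly $2^{\aleph_0}$ maximal subclones, and that it is undecidable whether a given finite set of functions generates it.
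\end{abstract}

\section{Introduction}

A set of local interactions between two-valued spins can simulate other interactions: one joins copies of them into a gadget, sums over the internal spins and, if necessary, passes to a limit. The functions obtained in this way form an $\omega$-clone. These objects were introduced by Bulatov, Dyer, Goldberg, Jerrum and McQuillan~\cite{LSM} to study approximate counting. They are weighted counterparts of the Boolean relational clones, which are completely described by Post's lattice~\cite{Post}.

Bulatov, Goldberg, Jerrum, Richerby and \v{Z}ivn\'y~\cite{BGJRZ} showed that there are $2^{2^{\aleph_0}}$ $\omega$-clones. Their main theorem places ten natural ones, coming from Ising models, matchings and Fourier coefficients, in a sublattice~$\mathcal L'$ (Figure~\ref{fig}). It raises two questions.

The first concerns the shape of~$\mathcal L'$. Two of its inclusions were not known to be strict. Is every function that can be simulated both by matchings and by the ferromagnetic hypergraph Ising model expressible in the ordinary ferromagnetic Ising model? Do matchings and hypergraph interactions together express every self-dual function with non-negative Fourier transform? We show that both answers are negative. We also decide, for every edge of~$\mathcal L'$, whether another $\omega$-clone lies strictly between its ends.

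The second concerns the top of the full lattice. Three maximal $\omega$-clones are identified in~\cite{BGJRZ}. Post's lattice has finitely many maximal relational clones, and these give a simple test of whether a set of relations expresses all others. One would like to complete the list of maximal $\omega$-clones and obtain a similar test. We complete it for clones that contain the constants and treat the two spins alike: there are four. In general, however, there is a continuum of maximal $\omega$-clones, and no algorithmic test exists.

The closest earlier results on the second question assume that unary functions are available. The case in which all of them are available is settled in~\cite{LSM}. Backens, Bulatov, Goldberg, McQuillan and \v{Z}ivn\'y~\cite{Weak} showed that one increasing and one decreasing unary function already give the same complexity classification, and they also studied what can be done with pinning. Section~\ref{sec:gen} follows their approach. On the first question, Cai and Liu~\cite{CaiLiu} characterised the functions implemented by match-circuits of arity four, and Liu, Sinclair and Srivastava~\cite{LSS} determined which hypergraph Ising interactions have the Lee--Yang property. Our separations use classical methods from statistical mechanics, which we credit where they appear.

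\subsection{Functional clones}

Let $\B_k$ be the set of functions $\{0,1\}^k\to\mathbb R_{\ge0}$ and let $\B=\bigcup_{k\ge0}\B_k$. A \emph{functional clone} is a subset of~$\B$ that contains the binary equality function~$\EQ$ and is closed under adding fictitious arguments, permuting arguments, multiplying functions of equal arity and summing over an argument. Functions obtained by summing over arguments are called \emph{marginals}. The functional clone $\fc\F$ generated by~$\F$ consists of the marginals of products of functions from $\F\cup\{\EQ\}$, applied to arbitrary tuples of variables.

An \emph{$\omega$-clone} is a functional clone~$\C$ that contains the limit of every convergent sequence in~$\fc S$, for every finite $S\subseteq\C$. The $\omega$-clone $\oc\F$ generated by~$\F$ consists of these limits for finite $S\subseteq\F$ \cite[Lemma~2.2]{LSM}. We write $\subset$ for strict inclusion. An $\omega$-clone $\C\subset\C'$ is \emph{maximal in}~$\C'$ if no $\omega$-clone lies strictly between them.

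Call $\C\subseteq\B$ \emph{closed} if each $\C\cap\B_k$ is topologically closed, and write $\cl\C$ for the topological closure. By continuity, the closure of a functional clone is a functional clone. Every closed functional clone is an $\omega$-clone, and every finitely generated $\omega$-clone is closed.

\section{Notation and known clones}

We write $|\bx|$ for the Hamming weight of~$\bx$, $\overline\bx$ for its complement and $\be_i$ for the $i$th unit vector. A symmetric function is written $[f_0,\dots,f_k]$, where $f_i$ is its value at weight~$i$. Thus $\delta_0=[1,0]$, $\delta_1=[0,1]$ and $\NEQ=[0,1,0]$. The function $\IMP(x,y)$ is the indicator of $x\le y$. A function is \emph{permissive} if it is everywhere positive. The \emph{complement} of~$f$ is $\bx\mapsto f(\overline\bx)$.

We also regard $f\in\B_k$ as a function of the spins $\sigma_i=(-1)^{x_i}$. With $\sigma_S=\prod_{i\in S}\sigma_i$, its Fourier expansion is $f=\sum_{S\subseteq[k]}\fh(S)\sigma_S$. For $f\ne0$ put $\rho_S=\fh(S)/\fh(\emptyset)$. This is the expectation of~$\sigma_S$ under the distribution proportional to~$f$, so $|\rho_S|\le1$, and it is unchanged by summing over an argument outside~$S$. We abbreviate $\{1,2\}$ to~$12$, and so on.

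For $0\le\lambda\le1$, the hypergraph Ising function is $I_k^\lambda=[1,\lambda,\dots,\lambda,1]$. For $I_4^\lambda$ we have
\begin{equation}\label{eq:I4}
\rho_S=\frac{1-\lambda}{1+7\lambda}\qquad\text{whenever }|S|\in\{2,4\}.
\end{equation}

A \emph{match-circuit} is a graph with positive edge weights and $k$ external vertices of degree one, numbered $1,\dots,k$. Its value at $S\subseteq[k]$ is the total weight of the matchings that cover exactly the internal vertices and the external vertices in~$S$. Let $\M$ be the set of $f\in\B$ such that $\fh$ is the value function of a match-circuit. The $\omega$-clones in~$\mathcal L'$ are~$\B$ and the following.
\begin{itemize}
\item $\SD$: the functions equal to their complements; equivalently, $\fh(S)=0$ for odd~$|S|$.
\item $\PP$: the functions with $\fh\ge0$. Their complements form~$\PN$, and $\SDP=\SD\cap\PP$.
\item $\If$, generated by $\B_0$ and the functions $I_2^\lambda$, and $\Hf$, generated by $\B_0$ and all $I_k^\lambda$ with $k\ge2$.
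\item $\Mw=\oc\M$, the meet $\Mw\cap\Hf$, and the join $\J=\oc{\Mw\cup\Hf}$.
\end{itemize}
We need three further closed functional clones.
\begin{itemize}
\item $\LSM$: the functions with $f(\bx\vee\by)f(\bx\wedge\by)\ge f(\bx)f(\by)$ for all $\bx,\by$ \cite[Lemma~4.2]{LSM}.
\item $\N=\fc{\{\NEQ\}\cup\B_1}$. Its members are products of constants, unary functions, equalities and disequalities. It is closed because each of the finitely many patterns of equalities and disequalities contributes a closed set of rank-one tensors.
\item $\AFF$: the non-negative multiples of indicators of affine subspaces of~$\mathbb F_2^k$.
\end{itemize}

\begin{lemma}[{\cite[Sections 7--9]{BGJRZ}}]\label{lem:known}\leavevmode
\begin{enumerate}[(i)]
\item The inclusions, meets and joins in Figure~\ref{fig} hold. The clones $\SD$, $\PP$ and $\PN$ are maximal in~$\B$, and $\SDP$ is maximal in~$\SD$.
\item $\M$ is a functional clone containing~$\B_0$, and $\Hf\subseteq\LSM$.
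\item Every non-zero $4$-ary function in $\M$, and hence in $\cl\M$, satisfies
\begin{equation}\label{eq:match}
\rho_{1234}\le\rho_{12}\rho_{34}+\rho_{13}\rho_{24}+\rho_{14}\rho_{23}.
\end{equation}
Every symmetric $4$-ary function in $\SDP$ that satisfies \eqref{eq:match} is in~$\M$.
\end{enumerate}
\end{lemma}

\section{Main theorems}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=2.1,yscale=1]
\node (B) at (0,6) {$\B$};
\node (SD) at (-1,5) {$\SD$};\node (P) at (0,5) {$\PP$};\node (PN) at (1,5) {$\PN$};
\node (SDP) at (0,4) {$\SDP$};\node (J) at (0,3) {$\J$};
\node (M) at (-1,2) {$\Mw$};\node (H) at (1,2) {$\Hf$};
\node (K) at (0,1) {$\Mw\cap\Hf$};\node (I) at (0,0) {$\If$};
\draw[line width=1.6pt] (B)--(SD)--(SDP) (B)--(P)--(SDP) (B)--(PN)--(SDP);
\draw (SDP)--(J)--(M)--(K)--(I) (J)--(H)--(K);
\end{tikzpicture}
\caption{The lattice $\mathcal L'$ of~\cite{BGJRZ}. By Theorem~\ref{thm:lattice}, all inclusions are strict and exactly the thick ones are maximal.}\label{fig}
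\end{figure}

\begin{theorem}\label{thm:lattice}
The ten $\omega$-clones in $\mathcal L'$ are distinct. In particular,
\[
I_4^{1/5}\in(\Mw\cap\Hf)\setminus\If\qquad\text{and}\qquad[1,0,1,0,1]\in\SDP\setminus\J.
\]
On each of the six edges above $\SDP$, the lower clone is maximal in the upper one. On each of the other six edges, it is not.
\end{theorem}

Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:lattice}. The two witnesses have the least possible arity, since both pairs of clones agree on ternary functions \cite[Theorem~14]{BGJRZ}.

\begin{theorem}\label{thm:maximal}\leavevmode
\begin{enumerate}[(i)]
\item Exactly four maximal $\omega$-clones in $\B$ contain $\B_0$ and are invariant under complementation. They are $\SD$, $\LSM$, $\N$ and~$\AFF$.
\item The number of maximal $\omega$-clones in $\B$ is $2^{\aleph_0}$, and so is the number of them that contain~$\B_0$.
\end{enumerate}
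\end{theorem}

\begin{theorem}\label{thm:undecidable}
There is an integer $k$ for which the following problem is undecidable: given a set $\F\subset\B$ of at most five rational-valued functions of arity at most~$k$, is $\oc\F=\B$?
\end{theorem}

Theorem~\ref{thm:maximal}(i) is proved in Section~\ref{sec:gen}. The other two statements are deduced in Section~\ref{sec:card} from a single construction, given in Section~\ref{sec:gates}. Our value of~$k$ is very large. We do not determine how many clones lie on the six lower edges of~$\mathcal L'$.

\section{The ferromagnetic Ising model}

Call $f\in\B_k$ an \emph{Ising marginal} if it is a non-negative multiple of
\begin{equation}\label{eq:ising}
\sum_{\sigma_{k+1},\dots,\sigma_n}\exp\Big(\sum_{u<v}J_{uv}\sigma_u\sigma_v\Big),\qquad J_{uv}\ge0.
\end{equation}
For $\lambda>0$, the function $I_2^\lambda$ is a multiple of $\exp(J\sigma_1\sigma_2)$ with $J\ge0$, and $\EQ$ is its limit as $\lambda\to0$. Hence every member of $\If$ is a limit of Ising marginals.

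\subsection{Four replicas}

The next proof uses the four-replica change of variables of Ellis and Monroe~\cite{EM}. The zero-temperature form of the inequality is the statement about minimum cuts known as monogamy of mutual information~\cite{HHM}.

\begin{lemma}\label{lem:four}
Every $4$-ary $f\in\If$ satisfies
\begin{equation}\label{eq:four}
f(0000)f(1100)f(1010)f(1001)\le f(1000)f(0100)f(0010)f(0001).
\end{equation}
In particular, $I_4^\lambda\notin\If$ for $0<\lambda<1$.
\end{lemma}
\begin{proof}
We may assume that $f$ is given by~\eqref{eq:ising}. Let $b_i\in\{\pm1\}^4$ have its only $-1$ in position~$i$. For $\tau\in\{\pm1\}^4$, put $s_i=\tau_ib_i$ for $i\le4$ and
\[
F(\tau)=\sum_{s_5,\dots,s_n\in\{\pm1\}^4}\exp\Big(\sum_{u<v}J_{uv}\,s_u\cdot s_v\Big).
\]
The sum factorises over the four coordinates. The right side of~\eqref{eq:four} is $F(1,1,1,1)$ and the left side is $F(-1,1,1,1)$.

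The vectors $b_j/2$ form an orthonormal basis. Put $\alpha_j(s)=s\cdot b_j/2$, so that $s\cdot s'=\sum_j\alpha_j(s)\alpha_j(s')$. In these coordinates, the sixteen points of $\{\pm1\}^4$ become the eight vectors $\pm2\be_j$ and the eight sign vectors whose entries have product~$1$. Every monomial in $\alpha_1,\dots,\alpha_4$ has a non-negative sum over the first eight. It also has a non-negative sum over the second eight, which form a group on which the monomial is a character.

Expand the exponential into monomials in the $\alpha_j(s_v)$ and sum over $s_5,\dots,s_n$. For $i\le4$, $\alpha_j(s_i)$ is $2\tau_i$ if $j=i$ and is zero otherwise. So $F$ is a convergent power series in~$\tau$ with non-negative coefficients, and it is largest at $(1,1,1,1)$. For $I_4^\lambda$, inequality~\eqref{eq:four} reads $\lambda^3\le\lambda^4$.
\end{proof}

\subsection{Three replicas}

To subdivide the lowest edge of $\mathcal L'$, we construct a clone in which \eqref{eq:four} can fail but another Ising inequality still holds. For $f\in\B_k$ and $s_1,\dots,s_k\in\{\pm1\}^3$, put
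\[
f^{(3)}(s_1,\dots,s_k)=\prod_{r=1}^3f(s_{1,r},\dots,s_{k,r}).
\]
For a loopless multigraph $G$ on $[n]$, where $n\ge k$, put
\[
\Phi_G(s_1,\dots,s_k)=\sum_{s_{k+1},\dots,s_n\in\{\pm1\}^3}\ \prod_{uv\in E(G)}s_u\cdot s_v.
\]

\begin{definition}
$\T$ is the set of $f\in\B$ such that $f^{(3)}$ lies in the closed convex cone generated by the functions~$\Phi_G$.
\end{definition}

The family of functions $\Phi_G$ is closed under the four clone operations, and $f\mapsto f^{(3)}$ is continuous and commutes with them. Expanding $\exp(Js_1\cdot s_2)$ shows that $\T$ contains $\exp(J\sigma_1\sigma_2)$ for $J\ge0$. It also contains~$\B_0$, and hence~$\EQ$. So $\T$ is a closed functional clone containing~$\If$.

The next lemma is the inequality of Griffiths, Hurst and Sherman~\cite{GHS}, with vertex~$4$ supplying the external field. We need it for each multigraph separately, so we give the proof, which uses their switching method.

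\begin{lemma}\label{lem:ghs}
Every non-zero $4$-ary $f\in\T$ satisfies
\begin{equation}\label{eq:ghs}
\rho_{1234}+2\rho_{14}\rho_{24}\rho_{34}\le\rho_{12}\rho_{34}+\rho_{13}\rho_{24}+\rho_{14}\rho_{23}.
\end{equation}
\end{lemma}
\begin{proof}
For $D\subseteq E(G)$, let $\partial D$ be the set of vertices of odd degree in~$D$. Let $\nu(A,B,C)$ count the colourings of $E(G)$ with colours $1,2,3$ whose colour classes have boundaries $A,B,C$. Consider the Fourier coefficient at $\prod_{i\in A}s_{i,1}\prod_{i\in B}s_{i,2}\prod_{i\in C}s_{i,3}$. For $f^{(3)}$ it is $\fh(A)\fh(B)\fh(C)$, and for $\Phi_G$ it is $8^{n-4}\nu(A,B,C)$. By linearity and continuity, it suffices to prove
\begin{equation}\label{eq:nu}
2\nu(14,24,34)\le\nu(12,34,\emptyset)+\nu(13,24,\emptyset)+\nu(14,23,\emptyset)-\nu(1234,\emptyset,\emptyset).
\end{equation}

We use the following switching principle. If every component of $([n],D)$ meets~$A$ in an even number of vertices, then $D$ has as many subsets with boundary~$A$ as with boundary~$\emptyset$. Otherwise it has none with boundary~$A$.

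Write $\nu=\nu_++\nu_-$, where $\nu_+$ counts the colourings in which vertices $1$ and~$4$ are connected by the set~$D$ of edges coloured $1$ or~$2$. If $\partial D=1234$, then the vertices $1,2,3,4$ lie either in one component of~$D$ or in two pairs. In the second case the contributions of~$D$ to the right side of~\eqref{eq:nu} cancel. In the first case $D$ contributes equally to all four counts. So the right side is $2\nu_+(12,34,\emptyset)$. Switching also gives $\nu(14,24,34)=\nu_+(12,\emptyset,34)$. Since $\nu(12,34,\emptyset)=\nu(12,\emptyset,34)$, it remains to show that
\[
\nu_-(12,34,\emptyset)\le\nu_-(12,\emptyset,34).
\]

Take a colouring counted on the left. Fix the vertex set~$U$ of the component of~$D$ containing~$1$, and fix the colours of all edges meeting~$U$. Then $2\in U$ and $3,4\notin U$, and the edges leaving~$U$ have colour~$3$. Let $R$ be the boundary of the fixed edges of colour~$3$; it is disjoint from~$U$. The completions counted on the left are the colourings of $G-U$ with boundaries $(\emptyset,34,R)$. By switching colours $2$ and~$3$, there are at least as many with boundaries $(\emptyset,\emptyset,R\mathbin\triangle34)$. Each of these gives a colouring counted on the right, with the same~$U$ and the same fixed colours.
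\end{proof}

\begin{lemma}\label{lem:gmu}
For $\mu<1$ sufficiently close to~$1$, the function
$g_\mu=I_4^\mu\cdot\exp(\sum_{i<j\le4}\sigma_i\sigma_j)$
belongs to $\T\cap\M\cap\Hf$ but not to~$\If$.
\end{lemma}
\begin{proof}
Clearly $g_\mu\in\Hf$. For $g_\mu$, inequality~\eqref{eq:four} reads $\mu^3\le\mu^4$, so $g_\mu\notin\If$.

Put $X=\sum_{i<j\le4}s_i\cdot s_j$. Let $a$ and $b$ count the coordinates $r\in[3]$ for which $|\sum_is_{i,r}|$ is $4$ and~$2$, respectively. Then $12+2X=\|s_1+\dots+s_4\|^2=16a+4b$. As $b\le3$, the value of~$X$ determines~$a$. Now $g_\mu^{(3)}=\mu^{3-a}e^X$. Interpolation at the finitely many values of~$X$ gives $g_\mu^{(3)}=e^X+p_\mu(X)$, where $p_\mu$ is a polynomial of bounded degree whose coefficients tend to~$0$ as $\mu\to1$. For $\mu$ close to~$1$, this is a power series in~$X$ with non-negative coefficients. Each power of~$X$ is a sum of functions~$\Phi_G$, so $g_\mu\in\T$.

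Finally, $g_\mu$ is a symmetric member of $\SDP$. It satisfies \eqref{eq:ghs} and therefore~\eqref{eq:match}, so $g_\mu\in\M$.
\end{proof}

\section{$\omega$-clones defined by zeros and by sums}

\subsection{Lee--Yang functions}

\begin{definition}
$\LY$ consists of the zero functions and the $f\in\B$ for which $Z_f(z)=\sum_\bx f(\bx)\prod_iz_i^{x_i}$ is non-zero whenever all $|z_i|<1$.
\end{definition}

The closure properties in the next lemma are classical; the argument for products is Asano's~\cite{Asano}.

\begin{lemma}\label{lem:LY}
$\LY$ is a closed functional clone containing~$\M$.
\end{lemma}
\begin{proof}
We have $Z_\EQ=1+z_1z_2$. Permutations are harmless, and a fictitious argument multiplies $Z_f$ by $1+z$. Summation sets a variable to~$1$, so closure under summation and under limits follows from Hurwitz's theorem. Suppose that $A+Bz+Cz'+Dzz'\ne0$ for $|z|,|z'|<1$. Taking $z=z'$ shows that $A\ne0$ and $|D|\le|A|$, so $A+Dz\ne0$ for $|z|<1$. Applying this step to each pair $z_i,z_i'$ turns $Z_f(z)Z_g(z')$ into $Z_{fg}(z)$, which gives closure under products.

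Let $f\in\M$ be non-zero. Then
\[
Z_f(z)=\prod_i(1+z_i)\cdot\sum_S\fh(S)\prod_{i\in S}\xi_i,\qquad\text{where }\xi_i=\frac{1-z_i}{1+z_i},
\]
and $\operatorname{Re}\xi_i>0$ when $|z_i|<1$. The Heilmann--Lieb theorem~\cite{HL} says that, in a graph with non-negative edge weights, the sum over matchings~$m$ of $\mathrm{weight}(m)\prod_{v\text{ covered by }m}\xi_v$ is non-zero if all $\operatorname{Re}\xi_v>0$. Apply it to a match-circuit for~$\fh$, with $\xi_v=t$ at each of the $n$ internal vertices. Divide by~$t^n$ and let $t\to\infty$. The limit is $\sum_S\fh(S)\prod_{i\in S}\xi_i$, so Hurwitz's theorem gives $f\in\LY$.
\end{proof}

Put $h=[8,0,1,1,0,8]$. The first two assertions below are cases of the threshold found in~\cite{LSS}.

\begin{lemma}\label{lem:LYex}
$I_4^{1/2}\in\LY$, $I_4^{3/4}\notin\LY$, $h\in\LY$ and $[1,0,1,0,1]\notin\LY$.
\end{lemma}
\begin{proof}
By the Grace--Walsh--Szeg\H{o} theorem, a non-zero symmetric~$f$ is in~$\LY$ if and only if $Z_f(z,\dots,z)$ has no root with $|z|<1$. The four polynomials are
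\[
(1+z+z^2)^2,\qquad z^2(w^2+3w+\tfrac52),\qquad 2(1+z)(2z^2-z+2)^2,\qquad 1+6z^2+z^4,
\]
where $w=z+1/z$. The first and third have all their roots on the unit circle. At the roots of the second and fourth, $w$ is not real. These roots therefore lie off the circle, and they come in pairs $z,1/z$.
\end{proof}

\subsection{Sums of functions}

Let $\C$ be a closed functional clone containing~$\B_0$, and let $\cone\C$ be the set of finite sums of members of~$\C$ of equal arity. By distributivity, $\cone\C$ is a functional clone. It is closed, because the set $\{f\in\C\cap\B_k:\fh(\emptyset)=1\}$ is compact and so has a compact convex hull.

\begin{lemma}\label{lem:cone}
$\J\subset\cone(\LY\cap\SDP)\subset\SDP$, and $[1,0,1,0,1]$ witnesses the second strict inclusion.
\end{lemma}
\begin{proof}
We have $I_k^\lambda=\lambda+(1-\lambda)\prod_{i<k}\EQ(x_i,x_{i+1})$. Together with Lemma~\ref{lem:LY}, this gives
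\[
\J\subseteq\cone(\cl\M)\subseteq\cone(\LY\cap\SDP)\subseteq\SDP.
\]

Suppose that $[1,0,1,0,1]=(1+\sigma_{1234})/2$ is written as a sum of members of $\SDP$. Each summand has Fourier transform supported on $\emptyset$ and $1234$, and vanishes at inputs of odd weight. It is therefore a multiple of $[1,0,1,0,1]$. By Lemma~\ref{lem:LYex}, no non-zero summand is in~$\LY$.

The self-dual function~$h$ has $\rho_S=1/3$ for $|S|=2$ and $\rho_S=5/9$ for $|S|=4$, so $h\in\LY\cap\SDP$. Suppose that $h$ is a sum of non-zero members of $\cl\M$. For each summand, put $a=\sum_{|S|=2}\rho_S$ and $b=\sum_{|S|=4}\rho_S$. The values of~$a$ have weighted average $10/3$, so some summand~$f$ has $a\le10/3$. Since $f(\be_i)=0$ for every~$i$,
\[
0=\sum_S(5-2|S|)\rho_S=5+a-3b.
\]

Regard the ten numbers $\rho_S\in[0,1]$ with $|S|=2$ as vertex weights on the Petersen graph, in which disjoint pairs are adjacent. We bound the edge sum as in the Motzkin--Straus theorem~\cite{MS}. Let $U$ be a vertex neighbourhood of largest total weight, say~$d$. No edge lies inside~$U$. Applying \eqref{eq:match} to the five $4$-ary marginals of~$f$ gives
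\[
\frac{5+a}3=b\le\sum_{\text{edges }ST}\rho_S\rho_T\le\sum_{S\notin U}\rho_S\sum_{T\sim S}\rho_T\le(a-d)d\le\frac{a^2}4.
\]
As $0\le a\le10/3$, this forces $a=10/3$ and equality throughout. Hence $d=a-d=5/3$, no two vertices of positive weight outside~$U$ are adjacent, and each of them is adjacent to all the vertices of positive weight in~$U$. Weights are at most~$1$, so there are at least two such vertices on each side. This gives a $4$-cycle, but the Petersen graph has none. Thus $h\notin\J$.
\end{proof}

\section{The lattice $\mathcal L'$}\label{sec:lattice}

For the two remaining lower edges we use the $4$-ary functions $q_c=c+\sum_{i<j}\sigma_i\sigma_j$.

\begin{lemma}\label{lem:q}
$q_2\in\M\setminus\LSM$ and $q_3\in(\M\cap\LSM)\setminus\Hf$.
\end{lemma}
\begin{proof}
Both $q_2=[8,2,0,2,8]$ and $q_3=[9,3,1,3,9]$ are in $\SDP$ and have $\rho_{1234}=0$, so both are in~$\M$. The inputs $1000$ and $0100$ show that $q_2\notin\LSM$. The sequence $9,3,1,3,9$ is log-convex, so $q_3\in\LSM$.

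For $0<\lambda\le1$, the non-constant Fourier coefficients of $\log I_k^\lambda$ are non-negative. Hence every member of $\Hf$ is a limit of multiples of marginals of functions $\exp(\sum_SJ_S\sigma_S)$ with all $J_S\ge0$. The Griffiths--Kelly--Sherman inequality~\cite{KS} states that such functions satisfy $\rho_{S\triangle T}\ge\rho_S\rho_T$. But $q_3$ has $\rho_{1234}=0<\rho_{12}\rho_{34}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By~\eqref{eq:I4}, the function $I_4^{1/5}$ has $\rho_S=1/3$ for $|S|\in\{2,4\}$. It satisfies \eqref{eq:match} with equality and violates~\eqref{eq:ghs}, so it is in $(\M\cap\Hf)\setminus\T$. Similarly, $I_4^{1/2}$ violates~\eqref{eq:match}, so it is not in~$\Mw$. Intersections of $\omega$-clones are $\omega$-clones. Lemmas~\ref{lem:gmu}--\ref{lem:q} therefore give the following chains. The last two columns list witnesses for the two strict inclusions.
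\[
\begin{array}{rcccl@{\qquad}ll}
\If&\subset&\Mw\cap\Hf\cap\T&\subset&\Mw\cap\Hf&g_\mu&I_4^{1/5}\\[2pt]
\Mw\cap\Hf&\subset&\Mw\cap\LSM&\subset&\Mw&q_3&q_2\\[2pt]
\Mw\cap\Hf&\subset&\Hf\cap\LY&\subset&\Hf&I_4^{1/2}&I_4^{3/4}\\[2pt]
\Hf&\subset&\J\cap\LSM&\subset&\J&q_3&q_2\\[2pt]
\Mw&\subset&\J\cap\LY&\subset&\J&I_4^{1/2}&I_4^{3/4}\\[2pt]
\J&\subset&\cone(\LY\cap\SDP)&\subset&\SDP&h&[1,0,1,0,1]
\end{array}
\]

By Lemma~\ref{lem:known}(i) and complementation, it remains to check that $\SDP$ is maximal in~$\PP$. Let $f\in\PP\setminus\SDP$, and choose $S$ of odd size with $\rho_S>0$. For a new spin~$\tau$, the function $1+\tau\sigma_S$ is in $\SDP$. Multiplying it by~$f$ and summing over~$\sigma$ gives a positive multiple of $1+\rho_S\tau$, whose normalised powers tend to~$\delta_0$. Now let $g\in\PP$. The function $\sum_T\widehat g(T)\sigma_T\tau^{|T|}$ equals $g$ when $\tau=1$ and the complement of~$g$ when $\tau=-1$. It belongs to $\SDP$, and pinning $\tau$ with~$\delta_0$ recovers~$g$. So $\oc{\SDP\cup\{f\}}=\PP$.
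\end{proof}

\section{Generating all functions}\label{sec:gen}

We use the main structural theorem of~\cite{LSM}: if $F\notin\N$, then $\IMP\in\oc{\{F\}\cup\B_1}$; if also $F\notin\LSM$, then $\oc{\{F\}\cup\B_1}=\B$. Call $[a,b]$ \emph{increasing} if $0<a<b$ and \emph{decreasing} if $a>b>0$. The next lemma is the form of weak conservativity~\cite{Weak} that we need.

\begin{lemma}\label{lem:criterion}
Let $\C$ be an $\omega$-clone containing a nullary function with value in $(0,1)$.
\begin{enumerate}[(i)]
\item If $\C$ contains an increasing or a decreasing function, then $\B_0\subseteq\C$.
\item If it contains both, and is contained in neither $\LSM$ nor~$\N$, then $\C=\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses involve finitely many functions, so we may assume that $\C$ is finitely generated, and hence closed. Recall that a closed multiplicative subsemigroup of $\mathbb R_{>0}$ with elements on both sides of~$1$ is a group. If it has an accumulation point in $\mathbb R_{>0}$, it is all of~$\mathbb R_{>0}$.

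(i) The positive nullary functions in~$\C$ form such a semigroup, since $2=\sum_{x,y}\EQ(x,y)$. If $[a,b]\in\C$ is increasing or decreasing, the group contains the distinct numbers $(a^{n+1}+b^{n+1})/(a^n+b^n)$, which tend to $\max(a,b)$. So it is~$\mathbb R_{>0}$, and $0$ is obtained as a limit.

(ii) In the same way, $\Gamma=\{r>0:[1,r]\in\C\}$ is an infinite closed group. Multiply a function outside $\LSM$ and a function outside~$\N$, on disjoint variables, to obtain $F\in\C$ that lies outside both. Since $\IMP\in\oc{\{F\}\cup\B_1}$, some formula in $F$, $\EQ$ and unary functions defines a binary~$g$ with
\[
g(0,1)\,g(1,1)\,\big(g(0,0)g(1,1)-g(0,1)g(1,0)\big)\ne0.
\]
This expression is a polynomial in the values of the unary functions. As $\Gamma$ is infinite, it is non-zero for some choice of values in~$\Gamma$, and then $g\in\C$. For $r\in\Gamma$, the function $\sum_yg(x,y)r^y$ shows that
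\[
\frac{g(1,0)+g(1,1)r}{g(0,0)+g(0,1)r}\in\Gamma.
\]
These numbers are distinct and have a positive limit as $r\to\infty$. Thus $\Gamma=\mathbb R_{>0}$, so $\B_1\subseteq\C$ and $\C=\B$.
\end{proof}

\begin{corollary}\label{cor:upper}
Every $\omega$-clone other than $\B$ is contained in one that is maximal in~$\B$. There are at most $2^{\aleph_0}$ maximal $\omega$-clones in~$\B$.
\end{corollary}
\begin{proof}
The union of a chain of $\omega$-clones is an $\omega$-clone, and $\B$ is finitely generated by Lemma~\ref{lem:criterion}. So Zorn's lemma gives the first statement. Lemma~\ref{lem:criterion} also says that an $\omega$-clone is~$\B$ as soon as it meets five particular open sets. Hence $\C\ne\B$ implies $\cl\C\ne\B$, and every maximal $\omega$-clone is closed. There are only $2^{\aleph_0}$ closed subsets of~$\B$.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $\C\supseteq\B_0$ be an $\omega$-clone that is invariant under complementation. If every permissive unary function in~$\C$ is constant, then $\C\subseteq\SD$ or $\C\subseteq\AFF$.
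\end{lemma}
\begin{proof}
Suppose that $f(\ba)\ne f(\overline\ba)$ for some $f\in\C$. Identifying the arguments on which $\ba$ agrees gives a binary $g\in\C$, possibly with a fictitious argument, with $g(0,1)\ne g(1,0)$. One of $g(x,x)$ and $\sum_yg(x,y)$ is non-constant, and so is a multiple of $\delta_0$ or~$\delta_1$. Hence $\delta_0,\delta_1\in\C$.

Now take any $f\in\C$ with $f(\ba),f(\bb)>0$. Pinning and identification give a binary $g\in\C$ with $g(0,1)=f(\ba)$ and $g(1,0)=f(\bb)$. If $g(c,c)>0$ for some~$c$, then $g(c,\cdot)$ and $g(\cdot,c)$ are permissive and hence constant. Otherwise $\sum_yg(x,y)=[f(\ba),f(\bb)]$. In both cases $f(\ba)=f(\bb)$. So every member of~$\C$ is constant on its support.

Suppose that some $f\in\C$ has a non-affine support~$R$, and choose its arity~$k$ minimal. Some sum $\bd$ of three elements of~$R$, over~$\mathbb F_2$, is not in~$R$. The projection of~$R$ along any coordinate is affine, so $\bd\oplus\be_i\in R$ for all~$i$. Each marginal is constant on its support, and the projection of~$\bd$ has just one preimage in~$R$. So each projection is injective on~$R$. Each is also surjective, as its affine image contains a point and all its neighbours. Thus $R$ contains exactly one end of every edge of the cube. It is therefore a parity class, which is affine, a contradiction.
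\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}(i)]
All four clones contain $\B_0$ and are invariant under complementation. By Lemmas \ref{lem:criterion} and~\ref{lem:affine}, every proper $\omega$-clone with these properties lies in one of them. We know that $\SD$ is maximal. The clones $\LSM$ and $\N$ contain~$\B_1$, while $\IMP\in\LSM\setminus\N$ and $\NEQ\in\N\setminus\LSM$, so both are maximal by Lemma~\ref{lem:criterion}. Finally, an $\omega$-clone containing $\AFF$ contains $\NEQ$ and so is invariant under complementation. It also contains $[1,0,1,0]$, which is in none of $\SD$, $\LSM$ and~$\N$. So it is $\AFF$ or~$\B$.
\end{proof}

\section{Clones without increasing functions}\label{sec:gates}

We now construct sets of functions that lie exactly at the threshold of generating an increasing function. One of them, the amplifier, measures the expectation of a test function~$\psi$. If any gadget makes this expectation positive, however slightly, then a tree of amplifiers produces an increasing function. The main work is to show that gadgets connected in unintended ways cannot make it positive.

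\subsection{Gates}

Fix the constants
\[
L=240,\qquad\epsilon=\frac1{12L^3},\qquad K=3L\cdot4^{L+1}\cdot40^3,\qquad\eta=\frac{\epsilon}{2K},\qquad N=\frac{320}\eta.
\]
Let $\kappa\in\mathbb R^L$ have entries $\kappa_i=1+i/L$, and put $Q=\sum_i\kappa_i^2$. Then $L\le\sum_i\kappa_i\le Q\le4L$.

\begin{definition}
A \emph{system} consists of a number $\lambda\in[1/40,1/20]$, vectors $u,v\in\kappa^\perp$ of Euclidean norm at most~$\epsilon$, and a finite set of $L\times L$ matrices~$A$, each with operator norm at most~$1$, with $A\kappa=0$ and with image in~$\kappa^\perp$. A vector is \emph{reachable} if it is obtained from~$u$ by applying a product, possibly empty, of these matrices. The system \emph{accepts} if $s\cdot v>0$ for some reachable~$s$.
\end{definition}

Fix a system. For $s\in\kappa^\perp$ of norm at most~$\epsilon$, and $\by\in\{0,1\}^L$, define
\[
\psi_s(\by)=\begin{cases}-\lambda^2Q&\text{if }\by=\bz,\\ \kappa_i+s_i&\text{if }\by=\be_i,\\ -K&\text{if }|\by|\ge2.\end{cases}
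\]
A \emph{gate} has $L$ \emph{inputs} $\bx$ and some number of $L$-tuples of \emph{outputs} $Y=(\by^1,\by^2,\dots)$. It has the form
\[
g(\bx,Y)=\begin{cases}\lambda^{|Y|}&\text{if }\bx=\bz,\\ \lambda^{|Y|+1}w_j(Y)&\text{if }\bx=\be_j,\\ 0&\text{if }|\bx|\ge2.\end{cases}
\]
The gates of the system are the following.
\begin{itemize}
\item The \emph{leaf} has no outputs, and $w_j=\kappa_j+v_j$.
\item For each matrix $A$, a \emph{transition} has one output tuple, and
\[
w_j(\by)=\kappa_j+\eta\kappa_j\psi_0(\by)/Q+\eta\sum_iA_{ij}\mathbf 1[\by=\be_i].
\]
\item The \emph{amplifier} has $N$ output tuples, and
\[
w_j(Y)=\tfrac12\kappa_j\big(1+\Pi(Y)\big),\qquad\text{where }\Pi(Y)=\prod_{k=1}^N\big(1+\eta\psi_u(\by^k)\big).
\]
\end{itemize}
The sum $\sum_\bx\lambda^{|\bx|}\psi_s(\bx)g(\bx,Y)$ equals $\lambda^{|Y|+2}\big(\sum_j(\kappa_j+s_j)w_j(Y)-Q\big)$. Using $s,v\in\kappa^\perp$ and $A\kappa=0$, we obtain
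\begin{equation}\label{eq:transfer}
\sum_\bx\lambda^{|\bx|}\psi_s(\bx)g(\bx,Y)=\lambda^{|Y|+2}\times
\begin{cases}s\cdot v&\text{for the leaf,}\\ \eta\,\psi_{As}(Y)&\text{for a transition,}\\ \frac Q2(\Pi(Y)-1)&\text{for the amplifier.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:amplify}
Let $\C$ be an $\omega$-clone containing the nullary function $1/2$, the leaf and the amplifier. If some $m\in\C\cap\B_L$ satisfies $\sum_\by\lambda^{|\by|}\psi_u(\by)m(\by)>0$, then $\C=\B$.
\end{lemma}
\begin{proof}
The leaf has support $\{\bz,\be_1,\dots,\be_L\}$, so it is in neither $\LSM$ nor~$\N$. Its unary marginals are decreasing. By Lemma~\ref{lem:criterion}, $\C$ contains $\B_0$ and hence~$\delta_0$, and it suffices to find an increasing function in~$\C$.

Let $E(m)$ be the expectation of $\psi_u$ under the distribution proportional to $\lambda^{|\by|}m(\by)$. Let $m_t$ be $1$ at~$\bz$, $t\lambda\kappa_j$ at~$\be_j$, and $0$ elsewhere. If $g$ is the amplifier, then $\sum_Yg(\bx,Y)\prod_km(\by^k)$ is a positive multiple of $m_t(\bx)$, where
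\[
t=\tfrac12\big(1+(1+\eta E(m))^N\big)\ge1+160E(m).
\]
So $m_t\in\C$ for some $t>1$. For $1<t\le1/\lambda$, we have
\[
E(m_t)=\frac{\lambda^2Q(t-1)}{1+\lambda^2t\sum_j\kappa_j}\ge\frac{\lambda^2Q(t-1)}{1+\lambda Q}\ge\frac{\lambda(t-1)}2\ge\frac{t-1}{80}.
\]
Each repetition of the construction therefore at least doubles $t-1$, until $t>1/\lambda$. Pinning all but the first argument of~$m_t$ to~$0$ then gives the increasing function $[1,t\lambda\kappa_1]$.
\end{proof}

\subsection{Arbitrary networks of gates}

\begin{theorem}\label{thm:sound}
If the system does not accept, then every unary function~$f$ in the $\omega$-clone generated by its gates and~$\B_0$ satisfies $f(1)\le f(0)$.
\end{theorem}

The proof is an induction over a larger class of formulas. A \emph{plug} is an $L$-ary function $\lambda^{|\by|}t(\by)$ with $1-\epsilon\le t(\by)\le1+\epsilon$ everywhere. All its arguments count as outputs. Note that $|\eta\psi_u|\le\epsilon$, and that $|w_j/\kappa_j-1|\le\epsilon$ for the leaf and the transitions. This gives three facts.
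\begin{enumerate}[(a)]
\item Changing one output of a gate or plug from $0$ to $1$ multiplies its value by a factor between $\lambda/2$ and $3\lambda$.
\item Every gate satisfies $g(\be_j,Y)\ge(\lambda/2)\,g(\bz,Y)$.
\item A gate with fixed inputs is a non-negative linear combination of products of plugs.
\end{enumerate}

A \emph{network} on a finite set of variables is a product~$\Omega$ of gates and plugs, in which each argument position, or \emph{slot}, holds a variable or the constant~$0$. Variables may be repeated or unused. Two variables are \emph{neighbours} if they are inputs of a common gate. Unmarked sums below are over all assignments to the variables. Consider the following statement.

\medskip\noindent
$(H_n)$\quad For every network $\Omega$ on at most $n$ variables, every $L$-tuple $\by$ whose entries are variables of~$\Omega$ or zeros, and every reachable~$s$,
\[
\sum\Omega\,\lambda^{|\by|}\psi_s(\by)\le0.
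\]

We have $\Pi(Y)-1=\eta\sum_k\psi_u(\by^k)\prod_{l<k}(1+\eta\psi_u(\by^l))$, and both $\lambda^{|\by|}$ and $\lambda^{|\by|}(1+\eta\psi_u(\by))$ are plugs. So $(H_n)$ implies, for networks on at most $n$ variables and any tuples~$Y$ of variables and zeros, that
\begin{equation}\label{eq:Pi}
\sum\Omega\,\lambda^{|Y|}(\Pi(Y)-1)\le0.
\end{equation}
For such networks, every gate~$g$ then satisfies
\begin{equation}\label{eq:mean}
\sum\Omega\,g(\be_j,Y)\le(1+\epsilon)\lambda\kappa_j\sum\Omega\,g(\bz,Y).
\end{equation}
Indeed, this follows from \eqref{eq:Pi} for the amplifier and holds term by term for the other gates.

Give the $j$th input slot of a gate the \emph{cost} $(1+\epsilon)\lambda\kappa_j$, and give each output slot the cost~$3\lambda$. Every cost is at most $3\lambda<1$. Let $c(z)$ be the product of the costs of the slots that hold the variable~$z$.

\begin{lemma}\label{lem:damp}
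Assume $(H_{n-1})$. For every network $\Omega$ on at most $n$ variables and every variable~$z$,
\[
\sum_{z=1}\Omega\le c(z)\sum_{z=0}\Omega,
\]
where each sum is over the assignments giving $z$ the indicated value.
\end{lemma}
\begin{proof}
If $z$ occupies two input slots of one gate, the left side is zero. Otherwise, only assignments in which all neighbours of~$z$ are~$0$ contribute to it. Replace these neighbours by~$0$ throughout. Each gate with $z$ as an input now has a fixed input tuple~$\be_j$.

Change the output slots holding~$z$ from $1$ to~$0$. By~(a), each old sum is at most $3\lambda$ times the new one. Then change the fixed input tuples from $\be_j$ to~$\bz$, one gate at a time. By~(c), the other factors form a non-negative combination of networks on at most $n-1$ variables, so \eqref{eq:mean} applies at each step. The final sum is the sum of~$\Omega$ over the assignments in which $z$ and its neighbours are~$0$, which is at most $\sum_{z=0}\Omega$.
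\end{proof}

\begin{lemma}\label{lem:induction}
If the system does not accept, then $(H_n)$ holds for all~$n$.
\end{lemma}
\begin{proof}
$(H_0)$ holds because $\psi_s(\bz)<0$. Assume $(H_{n-1})$, and take $\Omega$, $\by$ and $s$ as in~$(H_n)$. For $\bb\in\{0,1\}^L$, let $W(\bb)$ be the sum of~$\Omega$ over the assignments with $\by=\bb$. The all-zero assignment has positive weight, so we may rescale~$W$ to make $W(\bz)=1$. It suffices to prove that $\Delta\le0$, where
\[
\Delta=-\lambda^2Q+(1+\epsilon)\lambda\sum_i\kappa_iW(\be_i)-K\sum_{|\bb|\ge2}\lambda^{|\bb|}W(\bb).
\]

If $y_i$ is the constant~$0$ or is repeated in~$\by$, then $W(\be_i)=0$. Otherwise, replace the other variables of~$\by$ by~$0$ and apply Lemma~\ref{lem:damp} to get $W(\be_i)\le c(y_i)\le1$. Call $i$ \emph{light} if $y_i$ is a variable that occurs once in~$\by$ and in at most one slot of~$\Omega$. If $i$ is not light, then $W(\be_i)\le9\lambda^2$. Note that $9\lambda(1+\epsilon)\le1/2$.

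\smallskip
\emph{Case 1: at most one position is light.} Then
\[
\Delta\le-\lambda^2Q+3\lambda+9(1+\epsilon)\lambda^3Q\le3\lambda-\lambda^2Q/2\le0,
\]
since $\lambda Q\ge6$.

\smallskip
\emph{Case 2: there are light positions $i\ne i'$ such that $y_i$ and $y_{i'}$ are not neighbours.} These two variables have at most $2L$ neighbours in total. Starting from the assignments with $\by=\bz$, restrict these neighbours to~$0$ one at a time. By Lemma~\ref{lem:damp}, each step keeps at least half of the weight. Now change $y_i$ and then $y_{i'}$ to~$1$. By (a) and~(b), each change multiplies the weight by at least~$\lambda/2$. Hence $W(\be_i+\be_{i'})\ge4^{-L-1}\lambda^2$, and
\[
\Delta\le3L\lambda-K4^{-L-1}\lambda^4\le0.
\]

\emph{Case 3: at least two positions are light, and their variables are pairwise neighbours.} Each of these variables occupies just one slot, so they are all inputs of a single gate~$g$. Choose a permutation $\pi$ of $[L]$ such that, for light~$i$, $y_i$ occupies input slot~$\pi(i)$. Then $W(\be_i)\le(1+\epsilon)\lambda\kappa_{\pi(i)}$ for light~$i$, while $W(\be_i)\le\lambda/2\le(1+\epsilon)\lambda(\kappa_{\pi(i)}-\frac12)$ for all other~$i$. Also,
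\[
\sum_i\kappa_i\kappa_{\pi(i)}=Q-\tfrac12\sum_i(\kappa_i-\kappa_{\pi(i)})^2,
\]
which is at most $Q-L^{-2}$ unless $\pi$ is the identity. So, if some position is not light or $\pi$ is not the identity,
\[
\Delta\le\lambda^2\big((1+\epsilon)^2(Q-L^{-2})-Q\big)\le\lambda^2(3\epsilon Q-L^{-2})\le0.
\]

In the only remaining situation, $\by$ is exactly the input tuple of~$g$, and its $L$ distinct variables occur nowhere else. Here we prove the inequality in $(H_n)$ directly, without using~$\Delta$. Sum over these variables by~\eqref{eq:transfer}. If $g$ is the leaf, the result is non-positive because $s\cdot v\le0$. If $g$ is a transition, it is non-positive by $(H_{n-1})$, since $As$ is reachable. If $g$ is the amplifier, it is non-positive by $(H_{n-1})$ and~\eqref{eq:Pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Equality constraints can be removed from a formula by identifying variables. So every unary function in the functional clone generated by the gates and~$\B_0$ is a non-negative multiple of a marginal of a network. Lemmas \ref{lem:damp} and~\ref{lem:induction} give $f(1)\le f(0)$, and this passes to limits.
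\end{proof}

\section{Cardinality and undecidability}\label{sec:card}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}(ii)]
The upper bound is in Corollary~\ref{cor:upper}. For each $\lambda\in[1/40,1/20]$, take the system with $u=v=0$ and no matrices. It does not accept. By Theorem~\ref{thm:sound} and Corollary~\ref{cor:upper}, its gates and~$\B_0$ lie in some $\omega$-clone~$\C_\lambda$ that is maximal in~$\B$.

Let $\lambda<\lambda'$, let $m$ be the leaf for~$\lambda'$, and let $\psi_0$ be the test function for~$\lambda$. Then
\[
\sum_\by\lambda^{|\by|}\psi_0(\by)m(\by)=\lambda(\lambda'-\lambda)Q>0.
\]
By Lemma~\ref{lem:amplify}, $m\notin\C_\lambda$. As $m\in\C_{\lambda'}$, the clones $\C_\lambda$ are pairwise distinct.
\end{proof}

For the last theorem we use the undecidability of emptiness for probabilistic automata, in a form based on work of Hirvensalo~\cite{Hirv} and proved by Rote~\cite{Rote}. The input consists of two rational stochastic $20\times20$ matrices $M_1,M_2$ and two distinct standard unit vectors $p,q$. It is undecidable whether $p^{\mathsf T}M_{a_1}\cdots M_{a_n}q>1/20$ for some word $a_1\dots a_n$ over $\{1,2\}$. Since $p^{\mathsf T}q=0$, we may allow the empty word.

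\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Fix a rational $L\times20$ matrix $V$ whose columns are linearly independent vectors in~$\kappa^\perp$, and put $V^+=(V^{\mathsf T}V)^{-1}V^{\mathsf T}$. Given an instance of the emptiness problem, let $\lambda=1/20$ and
\[
u=\gamma Vp,\qquad A_a=\gamma VM_a^{\mathsf T}V^+,\qquad v=\gamma(V^+)^{\mathsf T}(q-\tfrac1{20}\mathbf 1).
\]
One can compute a rational $\gamma>0$ small enough that these data form a system. As the matrices $M_a$ are stochastic,
\[
(A_{a_n}\cdots A_{a_1}u)\cdot v=\gamma^{n+2}\big(p^{\mathsf T}M_{a_1}\cdots M_{a_n}q-\tfrac1{20}\big).
\]
So the system accepts if and only if the instance has a solution. Let $\F$ consist of the nullary function $1/2$, the leaf, the two transitions and the amplifier. These functions are rational-valued, can be computed from the instance, and have arity at most $k=L(N+1)$.

If the system does not accept, then $\oc\F\ne\B$ by Theorem~\ref{thm:sound}. Suppose that it accepts through the word $a_1\dots a_n$. Form the chain of transitions for $A_{a_1},\dots,A_{a_n}$ followed by the leaf, using the outputs of each gate as the inputs of the next. Sum over all variables except the inputs of the first gate, and call the result $m\in\fc\F$. Repeated use of~\eqref{eq:transfer} gives
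\[
\sum_\by\lambda^{|\by|}\psi_u(\by)m(\by)=\lambda^{2n+2}\eta^n\,(A_{a_n}\cdots A_{a_1}u)\cdot v>0.
\]
By Lemma~\ref{lem:amplify}, $\oc\F=\B$.
\end{proof}

In this reduction, $\oc\F=\B$ holds exactly when $[1,2]\in\oc\F$. So it is also undecidable whether this one unary function belongs to a given finitely generated $\omega$-clone.

\end{document}
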